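\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem-nonum}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pgl}{\operatorname{PGL}}

\title{Counting projections of rational curves with B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallet and Schicho counted the rational curves that project onto two given
general rational curves, all three having the same degree, in the cases where
a finite answer is expected. Their proof uses a blow-up, the
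Porteous--Giambelli formula and the Bott residue formula. We give a short proof
of their theorem. Taking the roots of two binary forms as additional unknowns
turns the problem into a square system of multilinear equations with no
spurious solutions, and the formula is read off from its B\'ezout number.
\end{abstract}

\maketitle

\section*{Introduction}

Motivated by multiview geometry, Gallet and Schicho~\cite{GS} asked in how many
ways two curves can be seen as pictures of a single one. Over the complex
numbers, their problem reads:
\begin{itemize}
 \item[\textbf{given}] general rational curves $C_a \subseteq \p^a$ and
 $C_b \subseteq \p^b$ of the same degree~$d$, and a dimension~$c$,
 \item[\textbf{find}] all triples $(C_c,\pi_a,\pi_b)$ in which
 $C_c \subseteq \p^c$ is a rational curve of degree~$d$ and, for
 $u \in \{a,b\}$, the map $\pi_u \colon \p^c \dashrightarrow \p^u$ is a linear
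 projection taking $C_c$ onto~$C_u$.
\end{itemize}
We call such a triple a \emph{common lift}, and we call it non-degenerate if
$C_c$ spans~$\p^c$. Two common lifts are \emph{equivalent} if they differ by an
automorphism of~$\p^c$.

The forms that parametrize $C_a$ and $C_b$ span subspaces $V_a$ and $V_b$ of
the space $\C[s,t]_d$ of binary forms of degree~$d$. Write $V^{\sigma}$ for the
subspace obtained from~$V$ by composing its elements with a matrix representing
$\sigma \in \pgl(2,\C)$. The problem then has an algebraic counterpart:
\begin{itemize}
 \item[\textbf{given}] general subspaces $V_a, V_b \subseteq \C[s,t]_d$ with
 $\dim V_a = a+1$ and $\dim V_b = b+1$, and a dimension~$c$,
 \item[\textbf{find}] the set
 \[
  S \, := \, \bigl\{ \sigma \in \pgl(2,\C) \, : \,
  \dim (V_a + V_b^{\sigma}) \leq c+1 \bigr\}.
 \]
\end{itemize}
The expected codimension of~$S$ equals the dimension of the group when
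\begin{equation}
\label{equation:condition}
\tag{$\ast$}
 (a+b+1-c)(d-c) \, = \, 3.
\end{equation}
Our purpose is to give a short proof of the main result of~\cite{GS}, which is
the following.

\begin{theorem-nonum}[Gallet--Schicho]
Assume~\eqref{equation:condition}. Two general rational curves
$C_a \subseteq \p^a$ and $C_b \subseteq \p^b$ of degree~$d$ have only finitely
many non-degenerate common lifts in~$\p^c$, up to equivalence.
\begin{itemize}
 \item[(1)] If $a+b+1-c = 1$ and $d-c = 3$, their number is
 \[
  \frac{1}{6}\,(a+3)(a+2)(a+1)(b+3)(b+2)(b+1).
 \]
 \item[(2)] If $a+b+1-c = 3$ and $d-c = 1$, their number is
 \[
  \frac{1}{6}\,ab\,(a^2-1)(b^2-1).
 \]
\end{itemize}
\end{theorem-nonum}

The proof in~\cite{GS} regards $\sigma \mapsto V_b^{\sigma}$ as a rational map
from the $\p^3$ of $2 \times 2$ matrices to a Grassmannian. It resolves this
map by blowing up one line for each zero of the Wronskian of~$V_b$, applies the
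Porteous--Giambelli formula, and evaluates the resulting Chern numbers by the
Bott residue formula and a symbolic summation. Deopurkar and Patel~\cite{DP}
later computed the equivariant class of the orbit closure of any subspace with
finite stabilizer, from which the numbers above can also be extracted. They
resolve the map more quickly, by reduction to a result of Aluffi and
Faber~\cite{AF}, and they too conclude by localization on the blow-up.

Here the map to the Grassmannian plays no role. In case~(1) we want a form
in~$V_a$ and a form in~$V_b$ whose roots are matched by~$\sigma$, and we take
these roots as unknowns along with~$\sigma$. All the equations are then
multilinear. A dimension count shows that singular matrices give no solutions,
so the answer is a B\'ezout number divided by~$d!$, and this B\'ezout number is
a product of factorials with no sum to evaluate. We quote only Kleiman's
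transversality theorem and B\'ezout's theorem.

Several ingredients are borrowed. The algebraic reformulation, the duality
between the two cases, and the idea of avoiding singular matrices by means of
Kleiman's theorem come from~\cite{GS}; we include all the proofs we need. For
$b = 0$ the first formula is the number $d(d-1)(d-2)$ that governs the degree
of the orbit of $d$ distinct points of~$\p^1$, whose computation by triples of
points is recalled in~\cite{AF} and attributed there to Enriques and Fano.
Triples of roots are also used in~\cite[Section~2]{GS} to solve one special
instance of the problem, which serves there to prove finiteness. Working with
ordered points is a familiar device: for the classes of orbit closures of
ordered configurations see~\cite[Proposition~4.2]{GG}, which extends a
computation of Kapranov, and~\cite{LPST}.

Section~\ref{translation} relates the two formulations and the two cases.
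Section~\ref{finiteness} sets up the multilinear system and shows that it has
finitely many solutions, all simple. Section~\ref{formula} counts them and
deduces the theorem.

\section{From common lifts to spaces of binary forms}
\label{translation}

Let $C_a$ and $C_b$ be non-degenerate rational curves of degree~$d$, and fix
birational parametrizations
\[
 f_a = (F_0 : \dotsc : F_a), \qquad f_b = (G_0 : \dotsc : G_b),
\]
each given by linearly independent forms of degree~$d$ with no common zero. Put
$V_a = \langle F_0, \dotsc, F_a \rangle$ and
$V_b = \langle G_0, \dotsc, G_b \rangle$. As in~\cite{GS}, the curves are
\emph{general} when $(V_a,V_b)$ lies in a suitable dense open subset of the
product of the two Grassmannians.

\begin{lemma}
\label{lemma:dictionary}
Suppose that $\dim(V_a + V_b^{\sigma}) = c+1$ for all $\sigma \in S$. Then
every common lift in~$\p^c$ is non-degenerate, and the equivalence classes of
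common lifts are in bijection with~$S$.
\end{lemma}

\begin{proof}
Take a common lift and a birational parametrization $h = (H_0 : \dotsc : H_c)$
of~$C_c$ by forms of degree~$d$. For $u \in \{a,b\}$, since $f_u$ is birational
onto~$C_u$, there is a unique non-constant $\sigma_u \colon \p^1 \to \p^1$ with
$\pi_u \circ h = f_u \circ \sigma_u$. The left side is given by forms of
degree~$d$, and the right side by forms of degree $d \cdot \deg \sigma_u$ with
no common zero. So $\sigma_u$ is an automorphism, and the two tuples of forms
agree up to a constant. Consequently there is exactly one choice of the map~$h$
and of $\sigma \in \pgl(2,\C)$ for which
\begin{equation}
\label{equation:lift}
 \pi_a \circ h = f_a, \qquad \pi_b \circ h = f_b \circ \sigma,
\end{equation}
and equivalent lifts give the same~$\sigma$.

By~\eqref{equation:lift} we have
$V_a + V_b^{\sigma} \subseteq \langle H_0, \dotsc, H_c \rangle$. Hence
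$\sigma \in S$, and by hypothesis the $H_k$ are a basis of
$V_a + V_b^{\sigma}$; in particular $C_c$ spans~$\p^c$. Up to scalars, the
matrices of $\pi_a$ and $\pi_b$ are those that express the $F_i$ and the
$G_j \circ \sigma$ in this basis. Two lifts with the same~$\sigma$ therefore
differ by a change of basis, so they are equivalent.

Conversely, for $\sigma \in S$, any basis of $V_a + V_b^{\sigma}$ defines in
this way maps $h$, $\pi_a$, $\pi_b$ satisfying~\eqref{equation:lift}. The basis
has no common zero and $h$ is birational onto its image, because the same is
true for~$f_a$. So $h(\p^1)$ has degree~$d$, and we have a common lift that
gives~$\sigma$.
\end{proof}

The next lemma will reduce case~(2) to case~(1). Orthogonal complements are
taken with respect to the classical apolarity pairing
\[
 \Bigl( \sum_i p_i \, s^{d-i}t^i, \ \sum_i q_i \, s^{d-i}t^i \Bigr)
 \, := \, \sum_{i=0}^{d} (-1)^i \binom{d}{i}^{-1} p_i \, q_{d-i},
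\]
which is visibly non-degenerate.

\begin{lemma}
\label{lemma:duality}
For all subspaces $V, W \subseteq \C[s,t]_d$ and all $\sigma \in \pgl(2,\C)$ we
have $(V + W^{\sigma})^{\perp} = V^{\perp} \cap (W^{\perp})^{\sigma}$.
\end{lemma}

\begin{proof}
The pairing of $(\alpha s + \beta t)^d$ and $(\gamma s + \delta t)^d$ is
$(\alpha\delta - \beta\gamma)^d$. Since $d$-th powers span $\C[s,t]_d$, the
pairing is invariant under $\operatorname{SL}(2,\C)$. Thus
$(W^{\sigma})^{\perp} = (W^{\perp})^{\sigma}$, and the claim follows.
\end{proof}

\section{Finiteness via a multilinear system}
\label{finiteness}

Throughout this section we are in case~(1), that is, $c = a+b$ and $d = a+b+3$,
with any $a, b \geq 0$. Then
\[
 S \, = \, \bigl\{ \sigma \in \pgl(2,\C) \, : \,
 V_a \cap V_b^{\sigma} \neq 0 \bigr\}.
\]
For $x = (x_1, \dotsc, x_d) \in (\p^1)^d$ with $x_i = (s_i : t_i)$, let
\[
 P_x \, := \, \prod_{i=1}^{d} (t_i s - s_i t)
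\]
be the form with roots $x_1, \dotsc, x_d$. It is non-zero and defined up to a
scalar, its coefficients are linear in each~$x_i$, and every non-zero form of
degree~$d$ arises in this way.

View $\pgl(2,\C)$ as the complement of the quadric $\{\det A = 0\}$ in the
space~$\p^3$ of non-zero $2 \times 2$ matrices up to scalars. Writing points
of~$\p^1$ as columns, consider the following equations for
$(A,x,y) \in \p^3 \times (\p^1)^d \times (\p^1)^d$:
\begin{gather}
 \det(A x_i, \, y_i) = 0 \quad \text{for } i = 1, \dotsc, d,
 \label{equation:matching} \\
 P_x \in V_a, \qquad P_y \in V_b.
 \label{equation:membership}
\end{gather}
The conditions~\eqref{equation:membership} consist of $d-a = b+3$ linear
equations in the coefficients of~$P_x$ and $d-b = a+3$ linear equations in
those of~$P_y$. In total we have $2d+3$ equations on a variety of
dimension~$2d+3$.

\begin{definition}
Let $\Gamma$ be the subscheme defined by~\eqref{equation:matching}, and let
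$Z \subseteq \Gamma$ be the subscheme defined by~\eqref{equation:matching}
and~\eqref{equation:membership}. Let $\Gamma^{\circ} \subseteq \Gamma$ be the
open subscheme where $A$ is invertible and $x_1, \dotsc, x_d$ are distinct.
Note that $\Gamma$ and $\Gamma^{\circ}$ do not depend on $V_a$ and~$V_b$.
\end{definition}

\begin{lemma}
\label{lemma:dimension}
The scheme $\Gamma^{\circ}$ is smooth and irreducible of dimension~$d+3$, and
$\Gamma \setminus \Gamma^{\circ}$ has dimension at most~$d+2$.
\end{lemma}

\begin{proof}
Where $A$ is invertible, the equations~\eqref{equation:matching} define the
graph of the morphism $(A,x) \mapsto (Ax_1, \dotsc, Ax_d)$. This part
of~$\Gamma$ is thus isomorphic to $\pgl(2,\C) \times (\p^1)^d$, and each
condition $x_i = x_j$ cuts out a divisor in it.

If $A$ is singular, it is still non-zero, so the bilinear form
$(p,q) \mapsto \det(Ap,q)$ is non-zero and defines a curve
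$D_A \subseteq \p^1 \times \p^1$. The fiber of~$\Gamma$ over~$A$ is $(D_A)^d$,
which has dimension~$d$. The singular matrices form a surface, so the part
of~$\Gamma$ above them has dimension~$d+2$.
\end{proof}

We use Kleiman's theorem~\cite[Theorem~2]{Kleiman} in the following form. Let a
connected complex algebraic group act transitively on a variety~$X$, let
$L \subseteq X$ be a smooth irreducible subvariety of codimension~$k$, and let
$\mu \colon Y \to X$ be a morphism of varieties. For a general element~$g$ of
the group, the scheme $\mu^{-1}(gL)$ is empty if all components of~$Y$ have
dimension less than~$k$, and it is finite and reduced if $Y$ is smooth and
irreducible of dimension~$k$.

\begin{proposition}
\label{proposition:finite}
For general $V_a$ and~$V_b$, the scheme~$Z$ is finite and reduced, the set~$S$
is finite, and $|Z| = d! \cdot |S|$. Moreover,
$\dim(V_a \cap V_b^{\sigma}) = 1$ for all $\sigma \in S$.
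\end{proposition}

\begin{proof}
Identify $\p(\C[s,t]_d)$ with~$\p^d$. The scheme~$Z$ is the preimage of
$\p(V_a) \times \p(V_b)$ under the morphism
\[
 \mu \colon \Gamma \longrightarrow \p^d \times \p^d, \qquad
 (A,x,y) \mapsto (P_x, P_y).
\]
The subvariety $\p(V_a) \times \p(V_b)$ has codimension $2d-a-b = d+3$. The
group $\operatorname{GL}(d+1,\C)^2$ acts transitively both on
$\p^d \times \p^d$ and on the set of pairs $(V_a,V_b)$, so a general pair is a
general translate of a fixed one. By Lemma~\ref{lemma:dimension} and Kleiman's
theorem, applied to $\Gamma \setminus \Gamma^{\circ}$ and to~$\Gamma^{\circ}$,
the scheme~$Z$ is contained in~$\Gamma^{\circ}$ and is finite and reduced.

In particular, $(A,x,y) \mapsto A$ maps $Z$ to $\pgl(2,\C)$. If
$y_i = \sigma(x_i)$ for all~$i$, then $P_y \circ \sigma$ is proportional
to~$P_x$. So the fiber of~$Z$ over~$\sigma$ is identified with
\[
 \bigl\{ x \in (\p^1)^d \, : \, P_x \in V_a \cap V_b^{\sigma} \bigr\},
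\]
and it is non-empty exactly when $\sigma \in S$. In that case
$V_a \cap V_b^{\sigma}$ is spanned by a single form, because the fiber is
finite, and this form has $d$ distinct roots, because
$Z \subseteq \Gamma^{\circ}$. The fiber consists of the $d!$ orderings of these
roots.
\end{proof}

\section{Counting the solutions}
\label{formula}

We recall B\'ezout's theorem for a product of projective spaces
\cite[Chapter~4, Section~2.1]{Shafarevich}. Suppose that $n_1 + \dotsb + n_r$
multihomogeneous equations, the $i$-th of multidegree
$(e_{i1}, \dotsc, e_{ir})$, define a finite subscheme of
$\p^{n_1} \times \dotsb \times \p^{n_r}$. Then the length of this subscheme is
the coefficient of $z_1^{n_1} \dotsm z_r^{n_r}$ in
$\prod_i (e_{i1} z_1 + \dotsb + e_{ir} z_r)$.

\begin{proposition}
\label{proposition:bezout}
If $d = a+b+3$ and $V_a$, $V_b$ are general, then
\[
 |Z| \, = \, \frac{d!}{3! \, a! \, b!} \, (a+3)! \, (b+3)!.
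\]
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition:finite} and B\'ezout's theorem, $|Z|$ is the
coefficient of $\zeta^3 \, \xi_1 \dotsm \xi_d \, \eta_1 \dotsm \eta_d$ in
\[
 (\xi_1 + \dotsb + \xi_d)^{b+3} \, (\eta_1 + \dotsb + \eta_d)^{a+3} \,
 \prod_{i=1}^{d} (\zeta + \xi_i + \eta_i).
\]
To obtain this monomial, three of the factors $\zeta + \xi_i + \eta_i$ must
contribute~$\zeta$, another $d-(b+3) = a$ must contribute~$\xi_i$, and the
remaining~$b$ must contribute~$\eta_i$. There are $d!/(3! \, a! \, b!)$ such
choices. For each of them, the product of the $b+3$ missing variables~$\xi_i$
has coefficient $(b+3)!$ in the first power, and the product of the $a+3$
missing variables~$\eta_i$ has coefficient $(a+3)!$ in the second.
\end{proof}

This solves the algebraic problem. The statement below includes the values
$0$ and~$1$ of $a$ and~$b$, which make sense in this formulation even when the
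subspaces do not define curves of degree~$d$.

\begin{theorem}
\label{theorem:algebraic}
Let $0 \leq a, b \leq d$, and let $V_a, V_b \subseteq \C[s,t]_d$ be general
subspaces with $\dim V_a = a+1$ and $\dim V_b = b+1$. Then
\[
 |S| \, = \,
 \begin{cases}
  6 \dbinom{a+3}{3} \dbinom{b+3}{3}
   & \text{if } a+b+1-c = 1 \text{ and } d-c = 3, \\[3ex]
  6 \dbinom{a+1}{3} \dbinom{b+1}{3}
   & \text{if } a+b+1-c = 3 \text{ and } d-c = 1.
 \end{cases}
\]
In both cases $\dim(V_a + V_b^{\sigma}) = c+1$ for all $\sigma \in S$.
\end{theorem}

\begin{proof}
In the first case, Propositions~\ref{proposition:finite}
and~\ref{proposition:bezout} give
\[
 |S| \, = \, \frac{|Z|}{d!} \, = \, \frac{(a+3)! \, (b+3)!}{3! \, a! \, b!}
 \, = \, 6 \binom{a+3}{3} \binom{b+3}{3},
\]
and $\dim(V_a + V_b^{\sigma}) = (a+1) + (b+1) - 1 = c+1$ for $\sigma \in S$.

In the second case $d = c+1 = a+b-1$, so $a, b \geq 1$, and $\sigma \in S$
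means that $V_a + V_b^{\sigma} \neq \C[s,t]_d$. If $a = 1$ or $b = 1$, then one
of the two subspaces is all of $\C[s,t]_d$, and $S$ is empty, as the formula
claims. Otherwise put $a' = b-2$ and $b' = a-2$. Then $V_a^{\perp}$ and
$V_b^{\perp}$ are general subspaces of dimensions $a'+1$ and $b'+1$, and
$d = a'+b'+3$. By Lemma~\ref{lemma:duality},
\[
 S \, = \, \bigl\{ \sigma \, : \,
 V_a^{\perp} \cap (V_b^{\perp})^{\sigma} \neq 0 \bigr\}.
\]
By the first case this set has
$6 \binom{a'+3}{3} \binom{b'+3}{3} = 6 \binom{b+1}{3} \binom{a+1}{3}$ elements.
For each of them the intersection is one-dimensional, so
$\dim(V_a + V_b^{\sigma}) = d = c+1$.
\end{proof}

\begin{remark}
The smallest example is $a = b = 0$ and $d = 3$. Here $x$ and $y$ are orderings
of the roots of two given cubic forms, and each of the $36$ pairs of orderings
determines one matrix~$A$, so $|S| = 36/3! = 6$. The dual instance is
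$a = b = c = 2$ and $d = 3$. It says that exactly six projective
transformations take one nodal plane cubic to another.
\end{remark}

It remains to return to curves.

\begin{proof}[Proof of the theorem stated in the Introduction]
If both factors in~\eqref{equation:condition} are negative, then $c > d$ and no
curve of degree~$d$ spans~$\p^c$, so there is nothing to prove. Otherwise we
are in case~(1) or in case~(2). As $\p^a$ and $\p^b$ contain curves, we have
$a, b \geq 1$, and hence $a, b \leq d$ in both cases. The general curves $C_a$
and $C_b$ are therefore non-degenerate, and they give general subspaces $V_a$
and~$V_b$ as in Section~\ref{translation}. By the last assertion of
Theorem~\ref{theorem:algebraic}, Lemma~\ref{lemma:dictionary} applies: all
common lifts are non-degenerate, and they form $|S|$ equivalence classes.
Expanding the binomial coefficients in Theorem~\ref{theorem:algebraic} gives
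the formulas in~(1) and~(2).
\end{proof}

\end{document}
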